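\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{col}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{que}[theo]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathcal{Z}^-_J}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{On Almost Complex Four-Manifolds\\ without a Taming Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We prove that a closed almost complex four-manifold $(M,J)$ with $4\le h^-_J\le b^+-1$ carries a symplectic form compatible with $J$. Here $h^-_J$ is the dimension of the $J$-anti-invariant cohomology, and no symplectic form is assumed to exist. In particular, the taming hypothesis in the theorem of Tan, Wang, Zhou and Zhu can be deleted when $b^+\ge5$. The range is optimal: every other possible pair $(h^-_J,b^+)$ occurs for a structure that is not tamed. When $h^-_J\ge3$, the only obstruction to a compatible symplectic form is a null-homologous $J$-holomorphic torus.

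\medskip
\noindent{\bf Keywords:} almost K\"ahler form; $J$-anti-invariant cohomology; positive current; $J$-holomorphic curve; torus fibration.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification:} 53D35, 32Q60, 32Q65, 53C15

\section{Introduction}

Let $M$ be a closed, connected $4$-manifold with a smooth almost complex structure $J$, which fixes the orientation. A closed $2$-form $\omega$ \emph{tames} $J$ if $\omega(X,JX)>0$ for all $X\ne0$. It is \emph{compatible} with $J$ if it is also $J$-invariant. We call $J$ \emph{tamed}, respectively \emph{almost K\"ahler}, if such a form exists. S.~K.~Donaldson \cite{D} asked whether every tamed $J$ is almost K\"ahler.

The model for this question is the Kodaira conjecture, that a compact complex surface with even $b_1$ is K\"ahler. N.~Buchdahl \cite{B} and A.~Lamari \cite{La} proved it without the classification of surfaces. It splits into two parts. The first, due to R.~Harvey and H.~B.~Lawson \cite{HL}, produces a taming form from the topological hypothesis. The second passes from a taming form to a compatible one. Donaldson's question concerns the second part.

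M.~Gromov \cite{G} treated the standard symplectic $\mathbb{C}P^2$ by averaging pseudoholomorphic lines. C.~H.~Taubes \cite{T} extended this method to generic tamed structures when $b^+=1$, and T.-J.~Li and W.~Zhang \cite{LZ2} to all tamed structures on $S^2$-bundles over $S^2$.

Following \cite{LZ}, let $H^-_J\subset H^2(M;\R)$ consist of the classes of closed forms with $\alpha(J\cdot,J\cdot)=-\alpha$, and put $h^-_J=\dim H^-_J$. T.~Draghici, T.-J.~Li and W.~Zhang \cite{DLZ1} showed that $h^-_J\le b^+$, with strict inequality if $J$ is tamed. A complex surface has $h^-_J=b^+-1$ if $b_1$ is even, and $h^-_J=b^+$ otherwise. The main theorem of Q.~Tan, H.~Wang, J.~Zhou and P.~Zhu \cite[Theorem 1.1]{TWZZ} says that $J$ is almost K\"ahler under the two hypotheses
\[
\text{(i) $J$ is tamed},\qquad\text{(ii) }h^-_J=b^+-1 .
\]
A recent preprint of OpenAI \cite{OAI} removes (ii), and so answers Donaldson's question.

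All these results on non-integrable structures start from a taming form, whereas the Kodaira conjecture starts from (ii) alone. The classical route from (ii) to (i) is the $\partial\bar\partial$-lemma, and Q.~Tan and Z.~Zhang \cite{TZ} have shown that this lemma fails for every non-integrable $J$.

In this paper we remove (i), weaken (ii) to an inequality, and find the exact range in which this is possible.

\begin{theo}\label{main}
Let $(M,J)$ be a closed almost complex $4$-manifold with
\[4\le h^-_J\le b^+-1.\]
Then $M$ carries a symplectic form compatible with $J$.
\end{theo}

\begin{rem}
Thus, when $h^-_J\ge4$, the structure $J$ is almost K\"ahler if and only if $h^-_J<b^+$. For complex surfaces this is the Kodaira conjecture with $p_g\ge2$. The hypothesis does not force $J$ to be integrable (Remark \ref{nonint}). Our proof produces a taming form, and its last step quotes \cite{OAI}. For the next corollary one may quote \cite{TWZZ} instead.
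\end{rem}

\begin{col}\label{cor}
If $b^+\ge5$ and $h^-_J=b^+-1$, then $J$ is almost K\"ahler.
\end{col}

Neither bound in Theorem \ref{main} can be relaxed, and Corollary \ref{cor} fails for each of $b^+=1,2,3,4$.

\begin{theo}\label{sharp}
Let $0\le k\le n$ be integers with $k\le3$ or $k=n$. There is a closed almost complex $4$-manifold with $h^-_J=k$ and $b^+=n$ which is not tamed.
\end{theo}

At the borderline $h^-_J=3$ we can still identify the obstruction. Homology is taken with real coefficients.

\begin{theo}\label{torus}
Suppose that $h^-_J\ge3$. Then $J$ is almost K\"ahler if and only if $M$ contains no null-homologous embedded $J$-holomorphic torus. If it contains one, then such tori fill the complement of countably many closed $J$-holomorphic curves, and $c_1^2(M)\le0$.
\end{theo}

The same analysis answers Question 1.4(2) of \cite{TWZZ}, which asks for a symplectic $4$-manifold with $b^+>1$ on which no compatible $J$ satisfies (ii).

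\begin{col}\label{question}
Let $N$ be a closed oriented hyperbolic $3$-manifold which fibres over the circle and has $b_1(N)\ge5$. Every tamed $J$ on the symplectic manifold $S^1\times N$ has $h^-_J\le3<b^+-1$.
\end{col}

We do not know the answer to the following question.

\begin{que}
Does the first assertion of Theorem \ref{torus} hold when $h^-_J=2$?
\end{que}

Our starting point is the theorem of L.~Bonthrone and W.~Zhang \cite{BZ} that a closed anti-invariant form vanishes along $J$-holomorphic curves. We compare these curves with the current which, by D.~Sullivan \cite{S}, obstructs taming. The idea that many curves should force tameness is Gromov's \cite{G}, and S.~Cattalani \cite{C} developed it by intersecting curves with positive currents. The criterion in Theorem \ref{torus} is modelled on the one for complex elliptic surfaces \cite{Mi,HL}.

The plan of the paper is as follows.

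\medskip
{\bf Section 2: Preliminaries.} We collect facts on anti-invariant forms, curves and currents.

{\bf Section 3: The intersection pairing on canonical curves.} We prove the key Lemma \ref{key} and Theorem \ref{torus}.

{\bf Section 4: The almost complex $4$-manifolds with $h^-_J\ge4$.} A fourth form yields local torus symmetries of $J$, from which we deduce Theorem \ref{main}.

{\bf Appendix A: A decomposition theorem for null-homologous positive currents.} This supplies the analysis used in the key lemma.

{\bf Appendix B: Almost complex $4$-manifolds which are not tamed.} We prove Theorem \ref{sharp}.

\section{Preliminaries}

We use the following result only to pass from taming forms to compatible ones.

\begin{theo}[{\cite[Theorem 1.1]{OAI}}]\label{oai}
A smooth almost complex structure on a closed connected $4$-manifold which is tamed by a symplectic form is compatible with a symplectic form.
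\end{theo}

Fix a $J$-invariant metric $g$ with fundamental form $F$. Then $\Lambda^+_g=\R F\oplus\Lambda^-_J$, where $\Lambda^-_J$ is the rank two bundle of anti-invariant forms. Such a form vanishes on complex lines, satisfies $\alpha(JX,Y)=\alpha(X,JY)$, and is nondegenerate where it is nonzero. Conversely, a plane in $\Lambda^2T^*_xM$ on which the wedge product is positive definite is the anti-invariant plane of a complex structure, unique up to sign. The complex lines of this structure are the real $2$-planes on which these forms vanish.

Let $\ZZ$ be the space of closed anti-invariant forms. Its elements are self-dual and harmonic. Hence $\ZZ\cong H^-_J$, the cup product is positive definite on it, and an element vanishing on a nonempty open set is zero. If $\alpha,\beta\in\ZZ$ and $\beta=f\alpha$ with $f$ real on an open set where $\alpha\neq0$, then $df\wedge\alpha=0$, so $df=0$. Thus two linearly independent elements of $\ZZ$ are pointwise independent on a dense open set.

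We identify $\Lambda^{2,0}_J$ with $\Lambda^-_J$ by $\phi\mapsto\re\phi$. So $\Lambda^-_J$ is a complex line bundle, on which we fix a unitary connection $\nabla$. The $(2,1)$-part of $d\re\phi=0$ reads $\bar\partial\phi+\mathcal{N}\bar\phi=0$, with $\mathcal N$ of order zero. Therefore
\begin{equation}\label{CR}
|\nabla^{0,1}\alpha|=O(|\alpha|)\qquad(\alpha\in\ZZ).
\end{equation}
Let $\alpha,\beta\in\ZZ$. Where $\alpha=\re\phi\ne0$, the ratio $\tau=\beta/\alpha$ is a complex function with $\bar\partial\tau\wedge\phi=(\tau-\bar\tau)\mathcal N\bar\phi$, so
\begin{equation}\label{ratio}
|\bar\partial\tau|=O(|\im\tau|).
\end{equation}
If $P,Q$ are real functions and $P\alpha+Q\beta$ is closed, the $(2,1)$-part of $dP\wedge\alpha+dQ\wedge\beta=0$ shows that
\begin{equation}\label{type}
dP+\tau\,dQ\ \text{ is of type }(1,0).
\end{equation}
There is an embedded $J$-holomorphic disc through every point in every complex direction \cite{NW}. By (\ref{CR}) and the Carleman similarity principle, the restriction of $\alpha\in\ZZ$ to such a disc either vanishes near the centre or has the form
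\begin{equation}\label{sim}
az^n+O(|z|^{n+1}),\qquad a\ne0.
\end{equation}

A \emph{curve} is the image of a simple $J$-holomorphic map from a closed connected Riemann surface. We use the following facts from \cite{MW} and \cite[Appendix E]{MS}. In suitable local $C^1$ coordinates a curve is a complex plane curve; in particular its area in a ball of radius $r$ is $O(r^2)$. Distinct curves, and distinct local branches, meet in isolated points with positive local intersection numbers. If $K_J=-c_1(M)$, then $C^2+K_J\cdot C\ge2\,\mathrm{genus}(C)-2$, with equality for embedded $C$. A \emph{divisor} $D$ is a finite real combination of curves, and $|D|$ is its support. It is \emph{effective} if its coefficients are nonnegative.

\begin{theo}[{\cite[Theorem 1.1]{BZ}}]\label{bz}
For $0\ne\alpha\in\ZZ$, the zero set $Z(\alpha)$ is the support of an effective integral divisor Poincar\'e dual to $K_J$.
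\end{theo}

Regard a complex tangent line $\ell$ as a unit $2$-vector. A \emph{positive current} is a functional $T(\eta)=\int\eta(\ell)\,dm(\ell)$ on $2$-forms, where $m$ is a finite positive measure on the compact bundle $\mathbb P(TM)$ of complex lines. The projection of $m$ to $M$ is denoted by $\|T\|$. The current is \emph{closed} if it vanishes on exact forms, and \emph{null-homologous} if it vanishes on closed forms.

\begin{lem}[\cite{S}]\label{sullivan}
If $J$ is not tamed, there is a nonzero null-homologous positive current.
\end{lem}
\begin{proof}
The closed $2$-forms define a subspace of $C^0(\mathbb P(TM))$ which misses the open cone of positive functions. Apply the Hahn--Banach theorem.
\end{proof}

\begin{lem}\label{support}
A closed positive current $T$ gives no mass to points. If it is supported on finitely many curves, it is an effective divisor.
\end{lem}
\begin{proof}
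Take coordinates centred at $p$ and a cut-off function $\chi$ equal to $1$ near $0$. As $r\to0$, the forms $d(\chi(x/r)x_j\,dx_k)$ are bounded and tend pointwise to $1_{\{p\}}dx_j\wedge dx_k$. So the part of $T$ at $p$ annihilates all $2$-covectors, including $F_p$, and is zero.

Near a smooth point of the union of the curves, let $x_3=x_4=0$ define this union. For $j=3,4$ and any $1$-form $\xi$ supported nearby, $T(dx_j\wedge\xi)=T(d(x_j\xi))=0$. Thus $T$ is locally a closed current of top dimension on the curve, hence a constant multiple of it. A curve remains connected when finitely many points are removed, so each curve has a single coefficient.
\end{proof}

\section{The intersection pairing on canonical curves}

In this section $h^-_J\ge3$. A \emph{canonical curve} is a curve contained in $Z(\alpha)$ for some $0\neq\alpha\in\ZZ$. Since $\Lambda^-_J$ has real rank two, every point of $M$ lies on a canonical curve.

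\begin{defi}
A \emph{fibre} is a nonzero effective divisor $D$ of canonical curves, with connected support, such that $D\cdot C=0$ for every canonical curve $C$.
\end{defi}

Fibres have the following properties.

(a) A canonical curve which meets a fibre is one of its components, by positivity of intersections. So the supports of two fibres are equal or disjoint.

(b) On the divisors supported in a fibre $D=\sum a_iC_i$, the intersection form is negative semidefinite with kernel $\R D$. This is Zariski's lemma, which follows from
\[
\Big(\sum t_ia_iC_i\Big)^2=-\sum_{i<j}(t_i-t_j)^2a_ia_j\,C_i\cdot C_j .
\]
So $|D|$ determines $D$ up to a positive factor, and we also call $|D|$ a fibre.

(c) There are at most $b^-$ reducible fibres, since they are disjoint and each contains a curve of negative square.

(d) A fibre $Y$ is a finite $2$-complex, and $H_2(Y)$ is the space of divisors supported in $Y$. There is a retraction of a neighbourhood onto $Y$ which is homotopic in $M$ to the inclusion.

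\begin{lem}\label{limit}
Let $C_k$ be canonical curves, $x_k\in C_k$ and $x_k\to x$. After passing to a subsequence, there is a connected finite union $Y\ni x$ of canonical curves with the following properties. Every neighbourhood of $Y$ contains $C_k$ for large $k$, and the currents $C_k/\area(C_k)$ converge to a nonzero effective divisor $D$ supported in $Y$. If $D$ is orthogonal to all canonical curves, it is a fibre with support $Y$.
\end{lem}
\begin{proof}
Write $C_k\subset Z(\alpha_k)$ with $\|\alpha_k\|=1$, and assume $\alpha_k\to\alpha$. Let $Y$ be the connected component of $Z(\alpha)$ through $x$. The first property holds because $C_k$ is connected. A weak limit of the normalized currents is closed, positive, of mass one and supported in $Y$, so Lemma \ref{support} applies. If $|D|\ne Y$, some curve in $Y$ meets $|D|$ without being a component of $D$, and has positive intersection with $D$.
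\end{proof}

\begin{prop}\label{cover}
If one fibre exists, then the fibres cover $M$, and their homology classes are positive multiples of one another.
\end{prop}
\begin{proof}
Let $x_k\to x$, with each $x_k$ on a fibre. Either infinitely many $x_k$ lie on one fibre, or by (c) we may assume that their fibres are irreducible and apply Lemma \ref{limit}. In both cases $x$ lies on a fibre. So the union of the fibres is closed.

Now let $D_0$ be a fibre, $x\in|D_0|$, and $x_k\to x$ with $x_k\notin|D_0|$. Choose canonical curves $C_k\ni x_k$ and apply Lemma \ref{limit}. By (a), $C_k$ misses $|D_0|$ and $Y\subset|D_0|$. Let $r$ be a retraction onto $|D_0|$ as in (d). For large $k$ the divisor $r_*[C_k]$ is homologous to $C_k$ in $M$, so it is orthogonal to the components of $D_0$. By (b), $r_*[C_k]=\lambda_kD_0$. Pairing with closed forms which represent $r^*H^2(|D_0|)$ gives
\[
\lambda_kD_0/\area(C_k)\longrightarrow D\quad\text{in }H_2(|D_0|).
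\]
As $D$ is effective and nonzero, $\lambda_k>0$ for large $k$. Then $C_k$ is a fibre, with class $\lambda_k[D_0]$.

Every sequence $x_k$ as above has such a subsequence. Hence a neighbourhood of $x$ is covered by fibres with classes in $\R_{>0}[D_0]$. The proposition follows since $M$ is connected.
\end{proof}

Let $C$ be an irreducible fibre. By (a) and Theorem \ref{bz} we have:

(e) A nonzero element of $\ZZ$ which vanishes at one point of $C$ vanishes on $C$, and has no other zeros near $C$.

So evaluation of $\ZZ$ has the same rank, $0$, $1$ or $2$, at all points of $C$. We call this the \emph{rank} of $C$. Only finitely many fibres have rank zero. We call $C$ \emph{regular} if it has positive rank and some element of $\ZZ$ vanishes transversally along it. A regular fibre is embedded and has $C^2=K_J\cdot C=0$, so it is a torus.

\begin{lem}\label{countable}
All but countably many fibres are regular.
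\end{lem}
\begin{proof}
The space $C^0(\Sigma,M)$ is a separable metric space for each closed surface $\Sigma$. So an uncountable family of irreducible fibres contains pairwise disjoint members $C,C_1,C_2,\dots$ with parametrizations $w_k\to w$ converging uniformly.

We claim that such a limit $C$ is embedded. If two local branches of $w$ met, their positive intersection number would force $C_k$ to meet $C$. So $w$ is injective. If $w$ has a critical point, then in a small ball $O$ the curve $C$ is the cone on the link of a singular plane branch, which is a nontrivial knot \cite{Mil}. Let $W\subset O$ be the punctured cone on a tubular neighbourhood of this knot. By the loop theorem, $\pi_1(W\setminus C)\to\pi_1(O\setminus C)$ is injective. Take a small disc $\Delta$ about the critical point. For large $k$ the loop $w_k|_{\partial\Delta}$ lies in $W\setminus C$ and generates $\pi_1(W)$, but it bounds the disc $w_k|_\Delta$ in $O\setminus C$. This contradiction proves the claim. Hence only countably many fibres fail to be embedded curves.

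Suppose that uncountably many embedded fibres are not regular. Choose $C,C_k$ as above among them, all of the same positive rank. Take a small $J$-holomorphic disc $\Delta$ which meets $C$ only at its centre, transversally. Then $C_k$ meets $\Delta$ at points $z_k\to0$, $z_k\ne0$. Choose $\alpha\in\ZZ$ nonzero on $C$, and $0\ne\beta\in\ZZ$ vanishing on $C$. By (e), $\tau=\beta/\alpha$ has the form (\ref{sim}) on $\Delta$, with $n\geq1$.

In rank one, $\tau(z_k)$ is real, and we put $\beta_k=\beta-\tau(z_k)\alpha$. In rank two, choose $\alpha'\in\ZZ$ independent of $\alpha$ on $C$ and write $\beta=P\alpha+Q\alpha'$. Then $P+(\alpha'/\alpha)(0)\,Q$ also has the form (\ref{sim}), and we put $\beta_k=\beta-P(z_k)\alpha-Q(z_k)\alpha'$. A smooth function of the form (\ref{sim}) with $n\ge1$ has nonzero differential at small $z\ne0$. So in both cases $\beta_k|_\Delta$ has a simple zero at $z_k$ for large $k$.

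By (e), $\beta_k$ vanishes on $C_k$, and its winding number about a meridian of $C_k$ is one. Applying (\ref{sim}) to transverse discs, we see that $\beta_k$ vanishes transversally at every point of $C_k$. So $C_k$ is regular, a contradiction.
\end{proof}

We come to the key lemma.

\begin{lem}\label{key}
If $h^-_J\ge3$ and $J$ is not tamed, then $M$ is covered by fibres, and all fibres are null-homologous.
\end{lem}
\begin{proof}
Let $T$ be given by Lemma \ref{sullivan}. By Theorem \ref{decomp},
\[
T=\int T_y\,d\mu(y),\qquad \|T\|=\int\|T_y\|\,d\mu(y),
\]
where the $T_y$ are nonzero effective divisors of canonical curves. Call a canonical curve $C$ \emph{charged} if $\|T\|(C)>0$. Since points have no mass, there are at most countably many charged curves.

Let $C$ be uncharged. For almost every $y$ it is not a component of $T_y$, so $T_y\cdot C\ge0$. As $T\cdot C=0$, it is disjoint from almost every $T_y$. A charged curve is a component of $T_y$ for a set of $y$ of positive measure. Hence charged curves never meet uncharged ones.

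We first find one fibre. If no curve is charged, choose finitely many canonical curves whose classes span those of all canonical curves. Almost every $T_y$ misses them, and any component of such a $T_y$ is a fibre. Otherwise take $x$ on a charged curve, and points $x_k\to x$ lying on no charged curve. Apply Lemma \ref{limit} to canonical curves $C_k\ni x_k$, which are uncharged. All curves in $Y$ are charged, since $Y$ is connected and contains $x$. So $D$ is disjoint from every uncharged curve. It is orthogonal to every charged curve because each $C_k$ is. Thus $D$ is a fibre.

By Proposition \ref{cover} the fibres cover $M$, so every canonical curve lies in a fibre. Let $Y_j$ be the reducible fibres. Then
\[
T=\sum_jE_j+\int T'_y\,d\mu(y),
\]
where $E_j=1_{Y_j}T$ is an effective divisor and $T'_y$ is a nonnegative combination of irreducible fibres. For a component $C$ of $Y_j$ we have $E_j\cdot C=T\cdot C=0$. By (b), $E_j$ is zero or a fibre. If the fibres were not null-homologous, Proposition \ref{cover} would give a closed form $\eta$ with positive integral on all of them. Then $T(\eta)>0$, which is false.
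\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{torus}]
A null-homologous curve excludes a taming form. If $J$ is not almost K\"ahler, it is not tamed, by Theorem \ref{oai}. Lemmas \ref{key} and \ref{countable} then give the tori. The class $K_J$ is represented by a divisor contained in fibres, so $K_J^2\le0$ by (b).
\end{proof}

\section{The almost complex $4$-manifolds with $h^-_J\ge4$}

In this section we assume that $h^-_J\ge4$ and that a fibre exists. The fourth form enters only in Step 1 below.

\begin{lem}\label{action}
There is an open set $U\subset M$, whose complement is a countable union of fibres, in which the fibres form a smooth torus bundle $\pi:U\to B$. Over each small disc in $B$ there is a free $T^2$-action which preserves $J$ and whose orbits are the fibres. This action is unique up to an automorphism of $T^2$.
\end{lem}
\begin{proof}
{\it Step 1. Fibres of rank two.} Let $C$ be a regular fibre of rank two. Choose $\alpha_1,\alpha_2\in\ZZ$ independent on $C$, and $\alpha_3\in\ZZ$ vanishing transversally on $C$. Near $C$ write $\alpha_3=s\alpha_1+t\alpha_2$ and $\tau=\alpha_2/\alpha_1$. The map $(s,t)$ is a trivial fibration of a neighbourhood of $C$ over a disc. Its level sets are components of the zero sets of the forms $\alpha_3-s_0\alpha_1-t_0\alpha_2$, and are homologous to $C$. So they are regular fibres of rank two. Hence the union $U_2$ of all such fibres is open. It is dense by Lemma \ref{countable}, since evaluation has rank two on a dense open set.

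Write any $\gamma\in\ZZ$ near $C$ as $P\alpha_1+Q\alpha_2$. By (e), $P$ and $Q$ are functions of $(s,t)$. By (\ref{type}), $dP+\tau\,dQ$ and $ds+\tau\,dt$ are $(1,0)$-forms which vanish on the fibres. They are therefore proportional, that is,
\begin{equation}\label{quad}
Q_s\tau^2+(P_s-Q_t)\tau-P_t=0 .
\end{equation}
Suppose that all three coefficients vanish on a small disc. Then $P=cs+c_1$ and $Q=ct+c_2$ there, with constants $c,c_1,c_2$. By unique continuation $\gamma$ lies in the span of $\alpha_1,\alpha_2,\alpha_3$. As $h^-_J\ge4$, we can choose $\gamma$ outside this span. Then (\ref{quad}) makes $\tau$ constant on a dense set of fibres near $C$, and hence on all of them.

It follows that all ratios of elements of $\ZZ$, where defined, are constant on the fibres in $U_2$. Also $ds+\tau\,dt$ defines a complex structure $j$ on the base for which the projection is pseudoholomorphic.

{\it Step 2. Fibres of rank one.} Let $C$ be regular of rank one. Choose $\alpha\in\ZZ$ nonzero on $C$, and $\beta\in\ZZ$ vanishing transversally on $C$. Then $\beta/\alpha$ is a trivial fibration of a neighbourhood of $C$ over a disc. By Step 1, its level sets through points of $U_2$ are fibres. By density, every level set is $J$-holomorphic and is a limit of canonical curves, so it is a canonical curve by Lemma \ref{limit}. It is homologous to $C$, so it is a fibre.

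Let $U$ be the union of the neighbourhoods found in Steps 1 and 2. It is a smooth torus bundle over a surface $B$, and it contains all regular fibres.

{\it Step 3. The actions.} Over a small disc in $B$, some $\alpha\in\ZZ$ is nowhere zero. It is a symplectic form for which the fibres are Lagrangian. The Arnold--Liouville theorem \cite{Du} gives a free $T^2$-action which preserves $\alpha$ and has the fibres as orbits.

Let $C=\pi^{-1}(b)\subset U_2$. For $\xi\in T_bB$, put $\theta_\xi=\alpha(\tilde\xi,\cdot)|_C$, where $\tilde\xi$ is any lift. These $1$-forms are invariant under the action and span the cotangent spaces of $C$. They satisfy $\theta_\xi\circ J=\theta_{j\xi}$. So the action is holomorphic on $C$, and by continuity on every fibre over the disc.

A free transitive holomorphic action of $T^2$ on an elliptic curve is an isomorphism onto its translation group, and is determined by its effect on integral homology. This gives the uniqueness, and shows that the action does not depend on $\alpha$. On $U_2$ it therefore preserves both $\alpha_1$ and $\alpha_2$. As $T^2$ is connected, it preserves $J$ on $U_2$, and by continuity on $U$.
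\end{proof}

A generic path avoids countably many curves. So $U$ is connected and $\pi_1(U)\to\pi_1(M)$ is onto. By uniqueness of the actions, it makes sense to speak of \emph{invariant} tensors on $U$, and to average tensors along the fibres. Since $J$ is invariant, $B$ is a Riemann surface.

The next proof uses $L^2$ Hodge theory on $U$, in the spirit of \cite{Z}. It needs no classification of the singular fibres.

\begin{prop}\label{hodge}
If the fibres are null-homologous, then $h^-_J=b^+$.
\end{prop}
\begin{proof}
It suffices to show that $e^2\le0$ for every class $e\in H^2(M;\R)$ orthogonal to $H^-_J$. By deleting one more fibre we may assume that $B$ is noncompact. Put $X=M\setminus U$.

{\it Step 1. An invariant representative with compact support.} The class $e$ is orthogonal to each fibre. By (b), each reducible fibre supports a divisor $E_j$ with $E_j\cdot C=e\cdot C$ for all its components $C$. The class $e'=e-\sum E_j$ is orthogonal to all canonical curves, and also to $H^-_J$. Moreover $e^2=e'^2+\sum E_j^2\le e'^2$. So we may replace $e$ by $e'$. By (d), $e$ then vanishes on a neighbourhood of each fibre.

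By Sierpi\'nski's theorem, a continuum has no nontrivial countable partition into closed sets. So the connected components of the compact set $X$ are fibres. Each component has arbitrarily small neighbourhoods in $X$ which are open and closed. Hence $X$ is a finite disjoint union of compact sets near each of which $e$ vanishes. Thus $e$ is represented by a closed form $\sigma$ with compact support in $U$.

The forms with zero average along the fibres make up a bounded complex of fine sheaves on $B$. This complex is exact, since averaging over a torus action is chain homotopic to the identity. So its compactly supported sections also form an exact complex. We may therefore replace $\sigma$ by its average.

{\it Step 2. A harmonic form on $U$.} Choose an invariant almost Hermitian metric on $U$, and rescale it by a function on $B$ so that all fibres have area one. Add to it the pullback of a conformal metric of infinite area on $B$. The resulting metric $g'$, with fundamental form $F'$, has infinite volume.

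Let $\mathcal E$ be the $L^2(g')$-closure of the forms $d\xi$, where $\xi$ is an invariant $1$-form with compact support. Let $\zeta$ be the projection of $\sigma$ onto $\mathcal E^\perp$. It is invariant and weakly closed. By averaging, it is orthogonal to $d\xi$ for every compactly supported $\xi$. So $\zeta$ is coclosed and smooth, and its self-dual and anti-self-dual parts $\zeta^\pm$ are closed. The wedge pairing between $\mathcal E$ and closed $L^2$ forms vanishes. Hence
\begin{equation}\label{pair}
e^2=\|\zeta^+\|^2-\|\zeta^-\|^2,\qquad \int_U\zeta^+\wedge\sigma=\|\zeta^+\|^2 .
\end{equation}
Write $\zeta^+=fF'+\zeta_0$, with $\zeta_0$ anti-invariant. By invariance $f$ is a function on $B$, and it equals the integral of $\zeta^+$ over the fibre. So $f$ is constant. As $\zeta^+\in L^2(g')$ and the volume is infinite, $f=0$. Thus $\zeta^+$ is $J$-anti-invariant.

{\it Step 3. Extension to $M$.} The squared $L^2$ norm of an anti-invariant form is the integral of its wedge square, for any almost Hermitian metric. So $\zeta^+\in L^2(M,g)$. In dimension four, sets of finite $2$-dimensional Hausdorff measure have zero $W^{1,2}$-capacity, and capacity is countably subadditive \cite[\S4.7]{EG}. So there are smooth functions $\chi_k$ which vanish near $X$ and tend to $1$ in $W^{1,2}(M)$. For every smooth $1$-form $\xi$ on $M$,
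\[
\int_M\zeta^+\wedge d\xi=\lim_k\int_U\zeta^+\wedge d(\chi_k\xi)=0 .
\]
Thus $\zeta^+$ is weakly closed and $g$-self-dual on $M$. It is therefore smooth, and lies in $\ZZ$. Since $e$ is orthogonal to $H^-_J$, (\ref{pair}) gives $\zeta^+=0$ and $e^2\le0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
If $J$ were not tamed, Lemma \ref{key} and Proposition \ref{hodge} would give $h^-_J=b^+$. So $J$ is tamed, and Theorem \ref{oai} provides a compatible symplectic form.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{question}]
Such $N$ exist: take the mapping torus of a pseudo-Anosov map which acts trivially on homology \cite{Th2,Ot}. The manifold $M=S^1\times N$ is symplectic \cite{Th1} and aspherical. It has $b^+=b_1(N)$, and zero Euler characteristic and signature.

Suppose that $J$ is tamed and $h^-_J\ge4$. Then $K_J^2=0$. There are no curves of genus zero, so $C^2\ge-K_J\cdot C$ for all curves. If $C$ has multiplicity $n>0$ in a divisor from Theorem \ref{bz}, then $K_J\cdot C\ge nC^2\ge-nK_J\cdot C$, so $K_J\cdot C\ge0$. As $K_J^2=0$, all canonical curves have $K_J\cdot C=0$ and $C^2\ge0$. Their mutual intersection numbers are thus nonnegative, and $K_J\cdot C=0$ forces them to vanish. So fibres exist, and Lemma \ref{action} applies.

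Since $\pi_1(U)\to\pi_1(M)$ is onto, the fundamental group of a fibre in $U$ has as image an abelian normal subgroup of $\mathbb Z\times\pi_1(N)$. As $N$ is hyperbolic, this subgroup lies in $\mathbb Z$. So the inclusion of the fibre is homotopic to a map into a circle. The fibre is then null-homologous, which contradicts tameness.
\end{proof}

\appendix

\section{A decomposition theorem for null-homologous positive currents}

Let $T$ be a null-homologous positive current, given by a measure $m$ on $\mathbb P(TM)$. Under an integral against $m$, a $2$-form is evaluated on the line $\ell$, and the norm of a $1$-form or a derivative means the Hilbert--Schmidt norm of its restriction to $\ell$. Subsets of $M$ are identified with their preimages in $\mathbb P(TM)$.

\begin{theo}\label{decomp}
Suppose that $h^-_J\ge3$. There are a finite measure $\mu$ on the real projective space $\mathbb P(\ZZ)$ and a measurable family of nonzero effective divisors $T_y$, supported in $Z(y)$, such that $T=\int T_y\,d\mu(y)$ and $\|T\|=\int\|T_y\|\,d\mu(y)$.
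\end{theo}

\subsection{Two estimates}

A real linear map $A$ between Hermitian lines, with antilinear part $A''$, satisfies
\begin{equation}\label{det}
\det A=\tfrac12|A|^2-|A''|^2 .
\end{equation}
The first lemma is a quantitative form of positivity of intersections (compare \cite{C}). It depends on the error in (\ref{det}) being quadratic, as does the angular estimate in \cite[\S4]{OAI}.

\begin{lem}\label{tilt}
Let $C$ be a curve with $\|T\|(C)=0$. Suppose that, near a point $p\in C$, it is the zero set of a complex valued submersion $f$. Then $p$ has a neighbourhood $W$ such that
\[
\lim_{\delta\to0}\ \delta^{-2}\int_{W\cap\{|f|<\delta\}}|df|^2\,dm=0 .
\]
\end{lem}
\begin{proof}
Choose vector fields $X_1,\dots,X_n$ which span every tangent space. For $\xi\in\R^n$ let $\Phi_\xi$ be the time one flow of $\sum\xi_iX_i$. Let $\rho\ge0$ be a smooth compactly supported function on $\R^n$, positive at $0$. For small $\ep$ define $\eta_\ep$ by
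\[
\int_M\eta_\ep\wedge\psi=\int_{\R^n}\rho(\xi)\Big(\int_C\Phi_{\ep\xi}^*\psi\Big)d\xi .
\]
This is a smooth closed $2$-form, being the fibre integral of $\rho\,d\xi$ along the submersion $(\xi,z)\mapsto\Phi_{\ep\xi}(w(z))$, where $w$ parametrizes $C$.

Below, $c$ and $c'$ denote small and large positive constants independent of $\ep$. For $q\in C$, the image of $\rho\,d\xi$ under $\xi\mapsto\Phi_{\ep\xi}(q)$ is supported in the ball $B(q,c'\ep)$. Its density is at most $c'\ep^{-4}$, and at least $c\ep^{-4}$ on $B(q,c\ep)$. So for a complex line $\ell\subset T_xM$,
\[
\eta_\ep(\ell)=\int\det A\;d\nu_x,\qquad A=\mathrm{pr}_{\ell^\perp}\circ d\Phi_{\ep\xi}|_{T_qC},
\]
where $\nu_x$ is a positive measure on the pairs $(\xi,q)$ with $\Phi_{\ep\xi}(q)=x$. By the area bound for $C$, the mass of $\nu_x$ is at most $c'\ep^{-2}$. It is zero if $d(x,C)>c'\ep$. It is at least $c\ep^{-2}$ if $x$ lies in a small neighbourhood $W$ of $p$ and $|f(x)|<c\ep$.

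Since $\Phi_{\ep\xi}$ is $O(\ep)$-close to the identity in $C^1$, we have $|A''|=O(\ep)$. For $x\in W$, the restriction of $df$ to the plane $d\Phi_{\ep\xi}(T_qC)$ is $O(\ep)$, and this plane has distance $O(|A|)$ from $\ell$. So the restriction of $df$ to $\ell$ is $O(|A|+\ep)$. By (\ref{det}),
\[
\eta_\ep(\ell)\ \ge\ c\,\ep^{-2}\,\big|df|_\ell\big|^2\,1_{W\cap\{|f|<c\ep\}}-c'\,1_{\{d(\cdot,C)\le c'\ep\}} .
\]
Integrate against $m$. The left side gives $T(\eta_\ep)=0$, and the integral of the last term tends to $c'\|T\|(C)=0$.
\end{proof}

\begin{lem}\label{energy}
Uniformly for $\alpha\in\ZZ$ and $r>0$, we have $\int_{\{|\alpha|\le r\}}|\nabla\alpha|^2\,dm=O(r^2)$.
\end{lem}
\begin{proof}
Regard $\alpha$ as a complex function in a local unitary frame. The $1$-form $\lambda=\im(\bar\alpha\nabla\alpha)/(r^2+|\alpha|^2)$ is globally defined, and
\[
d\lambda=\frac{2r^2\,\re\nabla\alpha\wedge\im\nabla\alpha}{(r^2+|\alpha|^2)^2}+O(1),
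\]
the last term coming from the curvature of $\nabla$. By (\ref{CR}) and (\ref{det}), on each complex line $d\lambda\ge r^2|\nabla\alpha|^2/(r^2+|\alpha|^2)^2-O(1)$. Now use $T(d\lambda)=0$.
\end{proof}

\subsection{Sets along which the current can be cut}

Let $\mathcal A$ be the family of Borel sets $E\subset M$ for which there are smooth $h_k:M\to[0,1]$ with
\begin{equation}\label{cut}
\int\big(|h_k-1_E|+|dh_k|\big)\,dm\longrightarrow0 .
\end{equation}
Taking $1-h_k$, products and diagonal sequences shows that $\mathcal A$ is a $\sigma$-algebra. For $E\in\mathcal A$ the current $1_ET$ is closed, because $T(h_k\,d\xi)=-T(dh_k\wedge\xi)\to0$.

\begin{lem}\label{sets}
Let $\alpha,\beta\in\ZZ$ be linearly independent. On $\Omega=M\setminus Z(\alpha)$ write $\tau=\beta/\alpha=v+iu$. The subsets $\{u>0\}$, $\{u<0\}$ and $\{u=0,\ v>a\}$, $a\in\R$, of $\Omega$ belong to $\mathcal A$.
\end{lem}
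\begin{proof}
Fix a smooth $\kappa:\R\to[0,1]$ which is $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$.

{\it Step 1. Localization.} The function $\chi_r=\kappa(|\alpha|/r)$ has compact support in $\Omega$ and tends to $1_\Omega$ as $r\to0$. By Lemma \ref{energy} and the Cauchy--Schwarz inequality,
\[
\int|d\chi_r|\,dm=O\big(\|T\|(\{0<|\alpha|\le r\})^{1/2}\big)\longrightarrow0 .
\]
Multiplying by $\chi_r$, we see that it suffices to verify (\ref{cut}) over each compact $L\subset\Omega$, with functions $h_k$ defined on $\Omega$.

{\it Step 2. An estimate near $u=0$.} We claim that
\begin{equation}\label{strip}
\lim_{\delta\to0}\ \delta^{-1}\int_{L\cap\{|u|<\delta\}}|d\tau|^2\,dm=0 .
\end{equation}
For $a\in\R$ and $\delta<1$ put $I_\delta(a)=\delta^{-2}\int_{L\cap\{|\tau-a|<2\delta\}}|d\tau|^2dm$. This vanishes for $a$ outside a fixed bounded interval. It is uniformly bounded, by Lemma \ref{energy} applied to $\beta-a\alpha=(\tau-a)\alpha$.

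Almost every $a$ is a regular value of $v$ and satisfies $\|T\|(\tau^{-1}(a))=0$. Fix such an $a$. By (\ref{ratio}), $d\tau$ is complex linear along $\tau^{-1}(a)$, so $\tau$ is a submersion there. A curve in $Z(\beta-a\alpha)$ which meets $\Omega$ has only finitely many points outside $\Omega$, so it has no $\|T\|$-mass. Lemma \ref{tilt} and compactness give $I_\delta(a)\to0$. By dominated convergence, $\int I_\delta(a)\,da\to0$. This integral is at least twice the quantity in (\ref{strip}), which proves the claim.

{\it Step 3. A logarithmic estimate.} We use Moser's test function \cite{Mo}. Let $\chi\ge0$ be smooth with compact support in $\Omega$, and let $G(u)=\kappa(u/\delta)/(u+\ep)$. From $T(d(\chi^2G(u)\,dv))=0$ we get
\[
-\int\chi^2G'(u)\,dv\wedge du\;dm=-2\int\chi\,G(u)\,d\chi\wedge dv\;dm .
\]
Let $\delta\to0$ with $\ep>0$ fixed. The term containing $\kappa'$ tends to zero by (\ref{strip}). Hence
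\[
\int_{\{u>0\}}\chi^2\,\frac{dv\wedge du}{(u+\ep)^2}\,dm\le2\int_{\{u>0\}}\chi\,|d\chi|\,\frac{|d\tau|}{u+\ep}\,dm .
\]
By (\ref{ratio}) and (\ref{det}), $dv\wedge du\ge\frac12|d\tau|^2-O(u^2)$ on complex lines. So the Cauchy--Schwarz inequality bounds $\int_{\{u>0\}}\chi^2|d\tau|^2(u+\ep)^{-2}dm$ independently of $\ep$. Therefore
\[
\int_{L\cap\{u>0\}}u^{-2}|du|^2\,dm<\infty .
\]

{\it Step 4. The cut-off functions.} The function $h^+_\delta=\kappa(u/\delta)$ tends to $1_{\{u>0\}}$. Its differential is supported in $\{0<u\le\delta\}$ and is $O(|du|/u)$ there. By Step 3, $\int_L|dh^+_\delta|\,dm\to0$. So $\{u>0\}\in\mathcal A$. Replacing $\beta$ by $-\beta$ gives functions $h^-_\delta$ for $\{u<0\}$. Finally, (\ref{strip}) shows that $|d\tau|=0$ $m$-almost everywhere on $\{u=0\}$. So the functions $\kappa((v-a)/\ep)\,(1-h^+_\delta-h^-_\delta)$, with first $\delta\to0$ and then $\ep\to0$, work for $\{u=0,\ v>a\}$.
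\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{decomp}]
Fix linearly independent $\alpha_1,\alpha_2,\alpha_3\in\ZZ$. Off $Z(\alpha_1)$ write $\alpha_2/\alpha_1=v+iu$, and where $u\ne0$ write $\alpha_3=s\alpha_1+t\alpha_2$. Define $p:M\to\mathbb P(\ZZ)$ by
\[
p(x)=\begin{cases}
[\alpha_1]&\text{if }x\in Z(\alpha_1),\\
[\alpha_2-v(x)\alpha_1]&\text{if }u(x)=0,\\
[\alpha_3-s(x)\alpha_1-t(x)\alpha_2]&\text{if }u(x)\ne0 .
\end{cases}
\]
Then $x\in Z(p(x))$ for all $x$. By Lemma \ref{sets}, the three pieces belong to $\mathcal A$, and $v$ is $\mathcal A$-measurable on the second. On the third,
\[
\im\big((\alpha_3-a\alpha_2)/\alpha_1\big)=(t-a)\,u ,
\]
so $\{t>a\}\in\mathcal A$ for every $a\in\R$. Exchanging $\alpha_1$ and $\alpha_2$ gives the same for $s$. Thus $p$ is $\mathcal A$-measurable.

Put $\mu=p_*\|T\|$ and disintegrate $m=\int m_y\,d\mu(y)$, where $m_y$ is a probability measure concentrated over $p^{-1}(y)\subset Z(y)$. Let $T_y$ be the positive current of $m_y$. For every Borel set $E$ and $1$-form $\xi$,
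\[
\int_ET_y(d\xi)\,d\mu(y)=(1_{p^{-1}(E)}T)(d\xi)=0 .
\]
Letting $\xi$ run through a countable $C^1$-dense set, we find that almost every $T_y$ is closed. It is then an effective divisor, by Theorem \ref{bz} and Lemma \ref{support}.
\end{proof}

\section{Almost complex $4$-manifolds which are not tamed}

We prove Theorem \ref{sharp}. Each structure in B.1--B.3 has a null-homologous holomorphic torus, so none is tamed.

\subsection{The case $k=n$}

Let $\Sigma$ be a closed Riemann surface of genus $\gamma$. Let $N\to\Sigma$ be a circle bundle with a connection form $\theta_1$ such that $d\theta_1$ is an area form of total area one. Let $\lambda$ be a harmonic $1$-form on $\Sigma$ with integral periods. The group $H_2(N;\mathbb Z)$ is generated by vertical tori. So the closed form $\lambda\wedge\theta_1$ has integral periods, which are not all zero if $\lambda\ne0$. Let $M\to N$ be a circle bundle with a connection form satisfying $d\theta_2=\lambda\wedge\theta_1$.

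By the Gysin sequence, $b_1(M)=2\gamma+1$ if $\lambda=0$, and $b_1(M)=2\gamma$ otherwise. The Euler characteristic and signature vanish, so $b^+=b_1-1$. Thus $b^+$ can be any integer $n\ge0$.

Let $J_0$ be the structure whose $(1,0)$-forms are spanned by those of $\Sigma$ and by $\theta_1+i\theta_2$. The fibres of $\pi:M\to\Sigma$ are holomorphic tori. They are null-homologous, being Poincar\'e dual to $d\theta_1$. For a real $1$-form $b$ on $\Sigma$, the form
\begin{equation}\label{forms}
{*b}\wedge\theta_1+b\wedge\theta_2
\end{equation}
is anti-invariant. It is closed if and only if $db=0$ and $d{*b}=b\wedge\lambda$. For $b=b_0+df$ with $b_0$ harmonic, the second equation is
\[
d{*df}-df\wedge\lambda=b_0\wedge\lambda .
\]
The operator on the left has index zero, and by the maximum principle its kernel consists of the constants. Its image lies in the $2$-forms of integral zero, and hence consists of all of them. So the equation is solvable exactly when $\int b_0\wedge\lambda=0$. This gives $n$ independent closed forms. Hence $h^-_{J_0}=b^+=n$, and all elements of $\mathcal Z^-_{J_0}$ have the form (\ref{forms}).

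\subsection{The cases $k=0,1$, with $k<n$}

We rotate the fundamental form, as in \cite{DLZ2,TWZhZ}. Fix an almost Hermitian metric for $J_0$, with fundamental form $F_0$. Its self-dual harmonic forms are exactly $\mathcal Z^-_{J_0}$. Choose a small ball $O$, and $\alpha\in\mathcal Z^-_{J_0}$ without zeros on $\bar O$. Let $\psi$ be a section of $\Lambda^-_{J_0}$ near $\bar O$ with $|\psi|=|F_0|$, and let $f:M\to[0,1]$ be smooth and positive exactly on $O$. The form $\cos f\,F_0+\sin f\,\psi$ is the fundamental form of an orthogonal structure $J$, equal to $J_0$ off $O$, and
\[
\ZZ=\{\beta\in\mathcal Z^-_{J_0}:\ \beta\perp\psi\text{ on }O\}.
\]
If $\psi\perp\alpha$, every such $\beta$ is a real function times $\alpha$ on $O$, so $h^-_J=1$. To get $h^-_J=0$, choose successively distinct points $x_1,\dots,x_n\in O$ and values $\psi(x_i)$ so that each condition $\beta(x_i)\perp\psi(x_i)$ lowers the dimension by one. This is possible by unique continuation.

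\subsection{The cases $k=2,3$, with $k<n$}

Choose independent $\alpha_1,\dots,\alpha_k\in\mathcal Z^-_{J_0}$, and a disc $\Delta\subset\Sigma$ over which $\alpha_1,\alpha_2$ are pointwise independent. If $k=2$, let $(s,t)$ be any coordinates on $\Delta$. If $k=3$, write $\alpha_3=s\alpha_1+t\alpha_2$. Then $(s,t)$ is a nonconstant map on $\Delta$, and by (\ref{type}) it gives coordinates on a smaller disc, which we again call $\Delta$.

Choose functions $q_1,q_2$ supported in disjoint small balls in $\pi^{-1}(\Delta)$, both nonconstant on the central torus. We take the balls so small that their union contains no torus of the fibration. Put
\[
\delta=dt\wedge dq_1+ds\wedge dq_2\quad(k=2),\qquad \delta=dt\wedge dq_1\quad(k=3).
\]
For small $\ep>0$, the forms $\alpha_1$ and $\alpha_2'=\alpha_2+\ep\delta$ span a positive definite plane at each point over $\Delta$. They define a structure $J$ which equals $J_0$ outside the balls. Both forms vanish on the tori, so the tori are $J$-holomorphic. If $k=3$, the form $\alpha_3'=\alpha_3+\ep t\delta$ is closed and equals $s\alpha_1+t\alpha_2'$ over $\Delta$. Thus $h^-_J\ge k$.

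Conversely, let $\beta\in\ZZ$, and write $\beta=P\alpha_1+Q\alpha_2'$ over $\Delta$. A null-homologous curve meets no other curve. By Theorem \ref{bz}, an element of $\ZZ$ which vanishes at a point therefore vanishes on the torus through it. So $P$ and $Q$ are functions on $\Delta$. Closedness of $\beta$ reads
\[
dP\wedge\alpha_1+dQ\wedge\alpha_2+\ep\,dQ\wedge\delta=0 .
\]
The sum of the first two terms vanishes outside the balls, and hence everywhere over $\Delta$, by (\ref{forms}). So $dQ\wedge\delta=0$.

We now work near the centre of $\Delta$. If $k=2$, we get $dQ=0$ and then $dP=0$. If $k=3$, we get $dQ=c\,dt$ for a function $c$. Since $ds\wedge\alpha_1+dt\wedge\alpha_2=0$, also $dP=c\,ds$, so $c$ is constant. By unique continuation, $\beta$ is in both cases a combination of the $k$ forms already found. So $h^-_J=k$, and Theorem \ref{sharp} is proved. \qed

\begin{rem}\label{nonint}
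On $\Sigma\times T^2$, take as $(1,0)$-forms those of $\Sigma$ and $dx+ie^fdy$, where $f$ is a nonconstant real function on $\Sigma$. This structure is tamed by the product form and is not integrable. The anti-invariant form $b\wedge dx-e^f{*b}\wedge dy$ is closed when $db=d(e^f{*b})=0$, and this system has one solution in each class of $H^1(\Sigma;\R)$. So $h^-_J=2\gamma=b^+-1$. Thus Theorem \ref{main} is not a statement about complex surfaces only.
\end{rem}

\end{document}
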